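\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large restricted sumsets below the pigeonhole threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For non-empty subsets $A$, $B$ and $S$ of a finite Abelian group $G$, let
$A\wedge^S B=\{a+b: a\in A,\ b\in B,\ a-b\notin S\}$. Hamidoune, L\'opez and
Plagne proved that $|A\wedge^S B|\ge |G|-2|S|$ when $|A|+|B|=|G|+L_S$, where
$L_S\ge |S|$ is the threshold given by the pigeonhole principle. We study the
whole range $|A|+|B|>|G|$. We prove the same bound throughout this range when
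the odd part of $|G|$ is a prime power or a product of two primes. We also
prove it in every group when some element has close to $|A|+|B|-|G|$
representations in $A+B$, and in every group of odd order when
$|A|+|B|\ge |G|+8|S|/9$. With no assumption besides $|A|+|B|>|G|$, we obtain
$|A\wedge^S B|\ge |G|-4|S|+2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite Abelian group. To three subsets $A$, $B$ and $S$
of $G$ one attaches the {\em restricted sumset}
$$
A\wedge^S B=\{a+b:\ a\in A,\ b\in B,\ a-b\notin S\},
$$
written $A\wedge B$ when $S=\{0\}$. The latter is the object of the
Erd\H{o}s-Heilbronn problem. In groups of prime order, the polynomial method
deals with an arbitrary $S$ \cite{PS02}.

\begin{theirtheorem}[Pan and Sun]
Let $p$ be an odd prime and let $A$, $B$ and $S$ be non-empty subsets of
$\Z/p\Z$ with $|S|<p$. Then $|A\wedge^S B|\ge\min\{p,|A|+|B|-|S|-2\}$.
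\end{theirtheorem}

Less is known in other groups. Du and Pan \cite{DP} obtained the lower bound
$\min\{p,|A|+|B|-3|S|\}$, where $p$ is the least prime factor of $|G|$.

To discuss large sets we need some notation. We write $\overline T$ for the
complement of a set $T$, and $\nu(z)=\nu_{A,B}(z)$ for the number of pairs
$(a,b)\in A\times B$ with $a+b=z$. We put
$$
k=|A|+|B|-|G|\quad\text{and}\quad
L_S=\max_{z\in G}|\{(x,y)\in G^2:\ x+y=z,\ x-y\in S\}|.
$$
One has $L_S\ge |S|$, with equality if $|G|$ is odd. Every $z$ satisfies
$\nu(z)\ge k$, and $\nu(z)\le L_S$ if $z\notin A\wedge^S B$. Thus nothing is
missing from $A\wedge^S B$ when $k>L_S$. The case $k=L_S$ was treated by Guo
\cite{Guo} for $S=\{0\}$ and in \cite{HLP} for every $S$.

\begin{theirtheorem}[Hamidoune, L\'opez and Plagne]
\label{hlp}
Let $A$, $B$ and $S$ be non-empty subsets of $G$ with $k=L_S$. Then
\begin{equation}
\label{main}
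|A\wedge^S B|\ge |G|-2|S|.
\end{equation}
\end{theirtheorem}

A related line of work concerns bounds involving $\nu$. Pan and Sun \cite{PS06}
proved that $|A\wedge^S B|\ge |A|+|B|-2|S|-\nu(z)$ in cyclic groups, and the
same with $|S|$ instead of $2|S|$ in elementary Abelian groups, provided that
$z$ belongs to $A\wedge^S B$. For $S=\{0\}$, a conjecture of Lev was recently
settled in \cite{Wang}.

\begin{theirtheorem}[Wang]
\label{wang}
Let $A$ and $B$ be non-empty subsets of $G$. Then
$|A\wedge B|\ge |A|+|B|-2-\nu(z)$ for every $z\in A+B$.
\end{theirtheorem}

In this article we ask whether \eqref{main} holds for every $k\ge 1$. No larger
range is possible: if $A$ is a proper subgroup and $B=\overline A$, then $k=0$
and $A+B$ misses all of $A$. We answer the question positively when the odd
part of $|G|$ is a prime power or a product of two primes
(Theorem \ref{range}). In $p$-groups we obtain a finer bound, which is optimal
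whenever the leading digit of $|S|$ in base $p$ is odd (Theorem \ref{pgroup}).

In an arbitrary group, we prove \eqref{main} for every $k\ge1$ and every $S$ as
soon as one element $z$ satisfies $\nu(z)\le k+m$, where $\binom m2<k+m$
(Theorem \ref{few}). The case $m=0$ already contains Theorem \ref{hlp}; for
$S=\{0\}$ this case also follows from Theorem \ref{wang}. In groups of odd
order we prove \eqref{main} for all $k\ge 8|S|/9$ (Theorem \ref{ninth}).
Finally, for all groups and all $k\ge1$, we show that
$|A\wedge^S B|\ge |G|-4|S|+2$ (Theorem \ref{four}). We expect \eqref{main} to
hold in this generality too, but we have not been able to prove it.

Section 2 collects the tools. In Section 3 we compress the sets along a
composition series of $G$ and apply a theorem of Berge; the central statement
is Proposition \ref{midpoint}. Examples showing that \eqref{main} is tight close
that section. Section 4 treats the groups for which we reach the whole range,
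and Section 5 contains the last two results.

\section{Terminology and preliminaries}

We shall use four known results, taken from \cite{Alon}, \cite{Berge},
\cite{Kneser} and \cite{GW} respectively. The last one is quoted in a slightly
weakened form and is needed only for Theorem \ref{ninth}.

\begin{theirtheorem}[Alon]
\label{alon}
Let $F(x,y)$ be a polynomial of degree $i+j$ over a field, in which $x^iy^j$
has a non-zero coefficient. If $U$ and $V$ are subsets of the field with
$|U|>i$ and $|V|>j$, then $F$ does not vanish identically on $U\times V$.
\end{theirtheorem}

\begin{theirtheorem}[Berge]
\label{berge}
Let $\mathcal F$ be a family of subsets of a finite set, closed under taking
subsets. Then $\mathcal F$ or $\mathcal F\setminus\{\emptyset\}$ can be
partitioned into pairs, each consisting of two disjoint sets.
\end{theirtheorem}

\begin{theirtheorem}[Kneser]
\label{kneser}
If $U,V\subset G$ are non-empty and $H$ is the stabilizer of $U+V$, then
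$|U+V|\ge |U+H|+|V+H|-|H|$.
\end{theirtheorem}

\begin{theirtheorem}[Grynkiewicz and Wang]
\label{gw}
Let $t\ge2$ be an integer and let $U,V\subset G$ satisfy $|U|,|V|\ge t$ and
$$
\sum_{z\in G}\min\{t,\nu_{U,V}(z)\}<t|U|+t|V|-\tfrac43t^2.
$$
Then there are $U'\subset U$ and $V'\subset V$ with
$|U\setminus U'|+|V\setminus V'|<t$ and $U'+V'=\{z:\nu_{U,V}(z)\ge t\}$.
\end{theirtheorem}

We call a quadruple $(A,B,E,S)$ of possibly empty subsets of $G$
{\em admissible} if $E$ is disjoint from $A\wedge^S B$, that is, if $a\in A$,
$b\in B$ and $a+b\in E$ imply $a-b\in S$. Our task is to bound $|E|$ when
$k\ge1$. Note that $A+B=G$ in that case, so $E$ is empty if $S$ is.

If $H$ is a subgroup and $u,v\in G$, the intersections of $A-u$, $B-v$, $E-u-v$
and $S-u+v$ with $H$ form an admissible quadruple of $H$, the {\em fibre} at
$(u,v)$. We always write $D=\overline B$ and
$\bar\nu=\nu_{\overline A,\overline B}$.

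\begin{lemma}
\label{basic}
Let $(A,B,E,S)$ be admissible. Then
\begin{itemize}
\item[(i)] $\bar\nu(z)=\nu(z)-k$ for $z\in G$,
\item[(ii)] $\nu(e)\le L_S$ for $e\in E$,
\item[(iii)] $|(E-b)\cap A|\le |S|$ for $b\in B$, and $|(E-a)\cap B|\le |S|$
for $a\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\bar\nu(z)=|G|-|A\cup(z-B)|$, which gives (i). Point (ii) follows from
the definitions. The two sets in (iii) lie in $b+S$ and $a-S$ respectively.
\end{proof}

Let $p$ be a prime. We define elements $c_j(\eps,\sigma)$ of $\F_p$ by
$$
\sum_{j\ge0}c_j(\eps,\sigma)t^j=\frac{(1+t)^\sigma}{(1-t)^{\eps+1}}.
$$
A tuple $(\alpha,\eps;\beta,\sigma)$ of integers from $\{0,\dots,p-1\}$ is
{\em forcing} modulo $p$ if $\alpha+\eps=\beta+\sigma$ and
$c_\alpha(\eps,\sigma)\ne0$. Given a subgroup $H$ of order $p$ and a set
$T\subset G$, we put
$$
T_j=\{\xi\in G/H:\ |T\cap\xi|>j\}\qquad(0\le j\le p-1).
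$$
These sets decrease with $j$ and their cardinalities add up to $|T|$.

\begin{lemma}
\label{levels}
If $(A,B,E,S)$ is admissible in $G$ and $(\alpha,\eps;\beta,\sigma)$ is forcing
modulo $p$, then $(A_\alpha,\overline{D_\beta},E_\eps,S_\sigma)$ is admissible
in $G/H$.
\end{lemma}

\begin{proof}
Otherwise some fibre $(A',B',E',S')$, viewed in $\F_p$, satisfies
$|A'|>\alpha$, $|B'|\ge p-\beta$, $|E'|>\eps$ and $|S'|\le\sigma$. Shrinking
$E'$ and enlarging $S'$, we may assume that $|E'|=\eps+1$ and $|S'|=\sigma$.
The polynomial
$$
\prod_{c\notin E'}(x+y-c)\prod_{s\in S'}(y-x+s)
$$
vanishes on $A'\times B'$ and has degree $p-1-\eps+\sigma=\alpha+(p-1-\beta)$.
Its coefficient of $x^\alpha y^{p-1-\beta}$ is that of $t^\alpha$ in
$(1+t)^{p-1-\eps}(1-t)^\sigma$. Since $(1+t)^p=1+t^p$, this is
$(-1)^\alpha c_\alpha(\eps,\sigma)\neq0$, contrary to Theorem \ref{alon}.
\end{proof}

We say that $\eps$ is {\em bad} for $\alpha$ if $(\alpha,\eps;\alpha,\eps)$ is
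not forcing. Such failures are isolated, in the following sense.

\begin{lemma}
\label{bad}
If $\eps$ is bad for $\alpha$, then $p$ is odd, $\eps\ge1$,
$1\le\alpha\le p-2$, and $\eps-1$ is not bad for $\alpha$. Moreover, the
following tuples are forcing:
\begin{gather*}
(\alpha,\eps;\alpha+1,\eps-1),\qquad(\alpha-1,\eps;\alpha,\eps-1),\\
(\alpha+1,\eps-1;\alpha,\eps),\qquad(\alpha,\eps-1;\alpha-1,\eps).
\end{gather*}
\end{lemma}

\begin{proof}
We have $c_\alpha(\eps,\eps)=1$ if $p=2$, $\eps=0$ or $\alpha=0$, so these cases
do not occur. Put $r_j=c_j(\eps,\eps-1)$, with $r_j=0$ for $j<0$. Then
$$
c_j(\eps,\eps)=r_j+r_{j-1},\quad c_j(\eps-1,\eps-1)=r_j-r_{j-1},\quad
c_j(\eps-1,\eps)=r_j-r_{j-2}.
$$
Differentiating $(1+t)^\eps(1-t)^{-\eps}$, we obtain
\begin{equation}
\label{rec}
j(r_j-r_{j-2})=2\eps r_{j-1}.
\end{equation}
By assumption $r_\alpha=-r_{\alpha-1}$. If both were zero, \eqref{rec} for
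$j=\alpha,\alpha-1,\dots,2$ would give $r_0=0$, whereas $r_0=1$. Hence both are
non-zero, and so is $c_\alpha(\eps-1,\eps-1)=2r_\alpha$. Now \eqref{rec} for
$j=\alpha$ and $j=\alpha+1$ shows that $\alpha+1\ne p$ and that
$c_\alpha(\eps-1,\eps)$ and $c_{\alpha+1}(\eps-1,\eps)$ are non-zero.
\end{proof}

As nothing is bad modulo $2$, the even part of $G$ can be discarded.

\begin{lemma}
\label{odd}
Let $G_2$ be the Sylow $2$-subgroup of $G$, and let $\varphi$ satisfy
$\varphi(s)+\varphi(s')\le\varphi(s+s')$ for all integers $s,s'\ge0$. If
$|E|\le\varphi(|S|)$ holds for every admissible quadruple of $G/G_2$ with
$k\ge1$, then the same is true in $G$.
\end{lemma}

\begin{proof}
By induction, it is enough to pass from $G/H$ to $G$ when $|H|=2$. Since
$|A|>|D|$, we have $|A_\alpha|>|D_\alpha|$ for some $\alpha\in\{0,1\}$. By
Lemmas \ref{levels} and \ref{bad},
$(A_\alpha,\overline{D_\alpha},E_\eps,S_\eps)$ is admissible for $\eps=0,1$.
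Thus $|E|=|E_0|+|E_1|\le\varphi(|S_0|)+\varphi(|S_1|)\le\varphi(|S|)$.
\end{proof}

\section{The lower bound}

Fix subgroups $\{0\}=H_0<H_1<\dots<H_r=G$ with prime indices
$p_i=|H_i/H_{i-1}|$. Let
$$
\Omega=\{0,\dots,p_1-1\}\times\dots\times\{0,\dots,p_r-1\}\subset\Z^r,
$$
ordered coordinatewise. We define the {\em compression} $T^*\subset\Omega$ of a
set $T\subset G$ by induction on $r$. If $r=0$, both $G$ and $\Omega$ are single
points and $T^*=T$. Otherwise
$$
T^*=\bigcup_{j=0}^{p_1-1}\{j\}\times(T_j)^*,
$$
where the sets $T_j\subset G/H_1$ are compressed along the subgroups $H_i/H_1$.
This kind of construction is classical; see \cite{BL} for sumsets and \cite{FRR}
for standard monomials.

\begin{lemma}
\label{compression}
Let $T,T'\subset G$ and $z\in G$.
\begin{itemize}
\item[(i)] The set $T^*$ is a down-set of $\Omega$, $|T^*|=|T|$ and
$(z-T)^*=T^*$. If $T\subset T'$, then $T^*\subset (T')^*$.
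\item[(ii)] We have $|T^*\setminus (T')^*|\le|T\setminus T'|$.
\item[(iii)] Let $(A,B,E,S)$ be admissible, and let $\alpha\in A^*$,
$\eps\in E^*$ and $\beta,\sigma\in\Omega$. If
$(\alpha_i,\eps_i;\beta_i,\sigma_i)$ is forcing modulo $p_i$ for each $i$, then
$\beta\in D^*$ or $\sigma\in S^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Point (i) is immediate by induction on $r$. It gives
$|T^*\cap (T')^*|\ge|(T\cap T')^*|=|T\cap T'|$, whence (ii). For $r=0$, (iii) is
the definition of admissibility. For $r\ge1$, apply the induction hypothesis to
$(A_{\alpha_1},\overline{D_{\beta_1}},E_{\eps_1},S_{\sigma_1})$, which is
admissible by Lemma \ref{levels}.
\end{proof}

We put $X=A^*\setminus D^*$ and $Y=D^*\setminus A^*$. By Lemmas \ref{basic} and
\ref{compression}, for every $z\in G$,
\begin{equation}
\label{XY}
|X|=|Y|+k\quad\text{and}\quad |Y|\le|(z-D)\setminus A|=\nu(z)-k.
\end{equation}

\begin{proposition}
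\label{midpoint}
Let $(A,B,E,S)$ be admissible with $|E|>2|S|$. For every $\alpha\in X$ there is
$v\in\{-1,0,1\}^r$ such that $\alpha+v$ and $\alpha-v$ belong to $Y$. The vector
$v$ has both a positive and a negative coordinate, and $v_i=0$ whenever $p_i=2$.
\end{proposition}

\begin{proof}
By Lemma \ref{bad}, we can partition $\{0,\dots,p_i-1\}$ into the pairs
$\{j-1,j\}$, where $j$ is bad for $\alpha_i$, and singletons. The products of
these parts partition $\Omega$ into cubes. More than half of $E^*$ lies outside
$S^*$, so there is a cube $C$ such that more than half of $C\cap E^*$ lies
outside $S^*$.

Identify a point of $C$ with the set of indices $i$ at which its coordinate is
bad for $\alpha_i$. Since $E^*$ is a down-set, $C\cap E^*$ becomes a family
$\mathcal F$ closed under taking subsets. We claim that it has two disjoint
members $\eps$ and $\sigma$, possibly equal, outside $S^*$. This is clear if the
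empty set is outside $S^*$. Otherwise, the members outside $S^*$ are distributed
among the at most $|\mathcal F|/2$ pairs of Theorem \ref{berge}, and two of them
form a pair.

Let $v=\eps-\sigma$. For each $i$, either $\eps_i=\sigma_i$ and this value is
not bad for $\alpha_i$, or $\{\eps_i,\sigma_i\}=\{j-1,j\}$ with $j$ bad for
$\alpha_i$. By Lemma \ref{bad}, the second case does not occur if $p_i=2$, we
have $\alpha+v\in\Omega$, and the tuples
$$
(\alpha_i,\eps_i;\alpha_i+v_i,\sigma_i)\quad\text{and}\quad
(\alpha_i+v_i,\sigma_i;\alpha_i,\eps_i)
$$
are forcing for all $i$. We apply Lemma \ref{compression} (iii) twice. Since
$\alpha\in A^*$, $\eps\in E^*$ and $\sigma\notin S^*$, we get
$\alpha+v\in D^*$. Since $\sigma\in E^*$, $\alpha\notin D^*$ and
$\eps\notin S^*$, we get $\alpha+v\notin A^*$. Thus $\alpha+v\in Y$, and
exchanging $\eps$ and $\sigma$ gives $\alpha-v\in Y$.

Finally, the down-set $A^*$ contains $\alpha$ but neither of $\alpha\pm v$, which
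excludes both $v\le0$ and $v\ge0$.
\end{proof}

We can now extend Theorem \ref{hlp}. The assumption below does not involve $S$.

\begin{theorem}
\label{few}
Let $A,B\subset G$ with $k=|A|+|B|-|G|\ge1$. Suppose that $\nu(z)\le k+m$ for
some $z\in G$ and some integer $m\ge0$ with $\binom m2<k+m$. Then, for every
$S\subset G$,
$$
|A\wedge^S B|\ge|G|-2|S|.
$$
In particular, this holds whenever $k\ge1$ and $\overline A+\overline B\ne G$.
\end{theorem}

\begin{proof}
Suppose that $E=G\setminus(A\wedge^S B)$ has more than $2|S|$ elements. By
Proposition \ref{midpoint}, each point of $X$ is the midpoint of two distinct
points of $Y$. Writing $y=|Y|$, we deduce from \eqref{XY} that $y\le m$ and
$k\le\binom y2-y$. As $k\ge1$, this forces $y\ge4$, and $\binom y2-y$ increases
in that range. Hence $k\le\binom m2-m$, a contradiction. The last assertion is
the case $m=0$, by Lemma \ref{basic} (i).
\end{proof}

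\begin{corollary}
If $|A|+|B|=|G|+L_S-m>|G|$, where $m\ge0$ and $\binom m2<L_S$, then
$|A\wedge^S B|\ge|G|-2|S|$.
\end{corollary}

\begin{proof}
Either $A\wedge^S B=G$, or a missing element $z$ satisfies $\nu(z)\le L_S=k+m$.
\end{proof}

\noindent{\bf Examples.} Let $H<K\le G$ with $K/H=\Z/N\Z$, $N$ odd, and let
$j\ge0$ with $2j+2\le N$. Let $B$ and $S$ be the preimages in $K$ of
$\{0,\dots,(N-1)/2\}$ and $\{-j,\dots,j\}$, and let $A=B\cup\overline K$. Then
$k=|H|$. Two integers of $[0,(N-1)/2]$ whose sum is at most $j$ or at least
$N-1-j$ differ by at most $j$. Hence
$$
|S|=(2j+1)|H|\quad\text{and}\quad|A\wedge^S B|\le|G|-(2j+2)|H|.
$$
Deleting elements of $A$ gives every smaller positive value of $k$. The case
$j=0$ shows that the factor $2$ in \eqref{main} cannot be lowered unless $G$ is
a $2$-group.

\section{The whole range. Case of few odd prime factors}

In a $p$-group, the polynomial method yields a condition on the cardinalities
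alone. For non-negative integers $a,b,c,s$, let $R(a,b,c,s)$ be the statement
$$
(x+y)^c(x-y)^s\in(x^a,y^b)\quad\text{in }\F_p[x,y].
$$
Conditions of this kind were used by Eliahou and Kervaire \cite{EK} for sumsets
in vector spaces.

\begin{lemma}
\label{ideal}
If $(A,B,E,S)$ is admissible in a $p$-group $G$, then
$R(|A|,|B|,|\overline E|,|S|)$ holds.
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $A$ or $B$ is empty, the ideal is the whole ring.
If $A=B=G=\{0\}$, admissibility gives $|\overline E|+|S|\ge1$, which suffices.

Otherwise choose a surjective homomorphism $\pi:G\to\F_p$. Let $a_i$, $b_i$,
$c_i$ and $s_i$ count the elements of $A$, $B$, $\overline E$ and $S$ in
$\pi^{-1}(i)$, and put
$$
F=\prod_{i\in\F_p}(x+y-i)^{c_i}(x-y-i)^{s_i},\quad
f=\prod_{i\in\F_p}(x-i)^{a_i},\quad g=\prod_{j\in\F_p}(y-j)^{b_j}.
$$
Apply the induction hypothesis in $\ker\pi$ to a fibre at $(u,v)$ with
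$\pi(u)=i$ and $\pi(v)=j$. After translating the variables, it shows that the
factor $(x+y-i-j)^{c_{i+j}}(x-y-i+j)^{s_{i-j}}$ of $F$ lies in
$((x-i)^{a_i},(y-j)^{b_j})$. This holds for all $i$ and $j$, so the Chinese
remainder theorem, applied in each variable, gives $F\in(f,g)$.

The monomials outside $(x^{|A|},y^{|B|})$ form a basis of $\F_p[x,y]/(f,g)$, and
every other monomial reduces to a combination of basis monomials of smaller
degree. Hence no basis monomial occurs in the homogeneous part of $F$ of highest
degree, which is $(x+y)^{|\overline E|}(x-y)^{|S|}$.
\end{proof}

The next lemma is close to Monsky's bound for syzygy gaps \cite{Monsky}. We give
a direct proof.

\begin{lemma}
\label{descent}
Let $p$ be odd and $a,b\ge1$. If $R(a,b,c,s)$ holds and $a+b\ge c+s+3$, then
$R(\lceil a/p\rceil,\lceil b/p\rceil,\lfloor c/p\rfloor,\lfloor s/p\rfloor)$
holds.
\end{lemma}

\begin{proof}
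Let $n=c+s$ and $P=(1+t)^c(1-t)^s=\sum\gamma_lt^l$. The assumption means that
$\gamma_l=0$ for $n-b<l<a$. As $\gamma_0\gamma_n\ne0$, we have $a,b\le n$. Let
$i\le n-b$ be maximal and $j\ge a$ minimal with $\gamma_i\ne0$ and
$\gamma_j\ne0$; then $j-i\ge3$. From $(1-t^2)P'=(c-s-nt)P$ we get
$$
(l+1)\gamma_{l+1}=(c-s)\gamma_l+(l-1-n)\gamma_{l-1}.
$$
Taking $l=j-1$ and $l=i+1$, we see that $p$ divides $j$ and $n-i$. Consequently
$$
(x+y)^c(x-y)^s\in(x^j,y^{n-i})\subset
(x^{p\lceil a/p\rceil},y^{p\lceil b/p\rceil}).
$$
Since $p$ is odd, $\F_p[x,y]$ is free over $\F_p[x^p,y^p]$ with basis
$(x+y)^u(x-y)^v$, $0\le u,v<p$. Our polynomial is the product of a basis element
and $(x^p+y^p)^{\lfloor c/p\rfloor}(x^p-y^p)^{\lfloor s/p\rfloor}$. Comparing
coordinates, we find that this last factor lies in the ideal of $\F_p[x^p,y^p]$
generated by $x^{p\lceil a/p\rceil}$ and $y^{p\lceil b/p\rceil}$, as required.
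\end{proof}

\begin{theorem}
\label{pgroup}
Let $p$ be an odd prime, and let $A$, $B$ and $S$ be non-empty subsets of a
finite Abelian $p$-group $G$ with $|A|+|B|>|G|$. Let $h$ be the largest power of
$p$ not exceeding $|S|$ and let $\ell=\lfloor|S|/h\rfloor$. Then
$$
|A\wedge^S B|\ge|G|-(\ell+1)h.
$$
\end{theorem}

\begin{proof}
We may assume that $E=G\setminus(A\wedge^S B)$ is not empty. Start from Lemma
\ref{ideal} and apply Lemma \ref{descent} as long as possible; each step lowers
$a+b$. We obtain a power $q$ of $p$ such that the numbers
$$
a=\lceil|A|/q\rceil,\quad b=\lceil|B|/q\rceil,\quad
c=\lfloor|\overline E|/q\rfloor,\quad s=\lfloor|S|/q\rfloor
$$
satisfy $R(a,b,c,s)$ and $a+b\le c+s+2$. The former gives $c+s\ge1$, so $q$
divides $|G|$. Put $N=|G|/q$. Then $a+b\ge N+1$ and $c=N-\lceil|E|/q\rceil$,
whence
$$
\lceil|E|/q\rceil\le s+1.
$$
If $s=0$, then $c=N-1$. But $(x+y)^{N-1}=(x^N+y^N)/(x+y)$ contains the monomial
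$x^{a-1}y^{N-a}$, which is not in $(x^a,y^b)$. Therefore $s\ge1$ and $q$ divides
$h$. As $(s+1)q$ is the least multiple of $q$ exceeding $|S|$, we conclude that
$|E|\le(s+1)q\le(\ell+1)h$.
\end{proof}

If $|S|<|G|$ and $\ell$ is odd, this bound is attained: take $|H|=h$, $N=p$ and
$2j+1=\ell$ in the Examples, and enlarge $S$ arbitrarily to the required size.

We now come to the groups in which \eqref{main} is obtained for every $k\ge1$.

\begin{theorem}
\label{range}
Suppose that the odd part of $|G|$ is $1$, a prime power or a product of two
primes. If $A,B,S\subset G$ and $|A|+|B|>|G|$, then
$$
|A\wedge^S B|\ge|G|-2|S|.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{odd} with $\varphi(s)=2s$, we may assume that $|G|$ is odd. The
cases $|G|=1$ and $S=\emptyset$ are trivial, and Theorem \ref{pgroup} settles
prime powers because $(\ell+1)h\le2|S|$. Let $|G|$ be a product of two primes
and suppose that the bound fails. Then $r=2$, so the vector $v$ of Proposition
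\ref{midpoint} is $\pm(1,-1)$ for every $\alpha\in X$. Hence $X+(1,-1)\subset Y$,
contrary to $|X|=|Y|+k$.
\end{proof}

\section{The whole range. General case}

A counting argument gives a bound valid without restriction on $G$ or $\nu$.

\begin{theorem}
\label{four}
Let $A$, $B$ and $S$ be non-empty subsets of $G$ with $k=|A|+|B|-|G|\ge1$. Then
$$
|A\wedge^S B|\ge|G|-4|S|+2.
$$
If $|G|$ is odd and $k\le|S|$, then $|A\wedge^S B|\ge|G|-4|S|+2k$.
\end{theorem}

\begin{proof}
By Lemma \ref{odd} with $\varphi(s)=\max\{0,4s-2\}$, we may assume that $|G|$ is
odd. Let $d=|S|$ and $E=G\setminus(A\wedge^S B)$. Since $E$ is empty for $k>d$,
it suffices to prove the second assertion, and we may suppose that $u=|E|-d$ is
positive. By Lemma \ref{basic}, we have $\nu\le d$ and $\bar\nu\le d-k$ on $E$.

Choose $a\in A$ and $b\in B$ with $a+b\in E$. Lemma \ref{basic} (iii) provides
sets $U\subset(E-b)\setminus A$ and $V\subset(E-a)\setminus B$ of cardinality
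$u$. For $(x,y)\in U\times V$, put
$$
x'=x+b-y\quad\text{and}\quad y'=y+a-x.
$$
If $x'\notin A$, then $(x',y)$ is counted by $\bar\nu(x+b)$, and $x+b\in E$. For
each $x$, this happens for at most $d-k$ values of $y$. In the same way, for
each $y$, we have $y'\notin B$ for at most $d-k$ values of $x$. In the remaining
case $(x',y')$ is counted by $\nu(a+b)$, which leaves at most $d$ values of $y$
for each $x$. Thus $u^2\le2u(d-k)+ud$, that is, $|E|\le4d-2k$.
\end{proof}

In groups of odd order, the loss $2(|S|-k)$ with respect to \eqref{main} can be
removed on a positive proportion of the range.

\begin{theorem}
\label{ninth}
Let $A$, $B$ and $S$ be non-empty subsets of an Abelian group $G$ of odd order.
If $|A|+|B|\ge|G|+\frac89|S|$, then $|A\wedge^S B|\ge|G|-2|S|$.
\end{theorem}

\begin{proof}
Let $d=|S|$ and suppose that $E=G\setminus(A\wedge^S B)$ satisfies $|E|>2d$. Put
$m=d-k$, so that $0\le m\le d/9$ and $\bar\nu\le m$ on $E$. Theorem \ref{few}
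excludes $m=0$. Let $t=4m$. By Lemma \ref{basic} (iii), both $\overline A$ and
$\overline B$ have more than $d>t$ elements. Moreover
$$
\sum_{z\in G}\min\{t,\bar\nu(z)\}<t|G|-6md\le t|G|-4md-\tfrac{52}3m^2
=t|\overline A|+t|\overline B|-\tfrac43t^2.
$$
Theorem \ref{gw} gives $U\subset\overline A$ and $V\subset\overline B$, obtained
by deleting fewer than $t$ elements in all, such that $U+V$ is disjoint from
$E$. Let $H$ be the stabilizer of $U+V$, let $h=|H|$, and let $A'$ and $B'$ be
the complements of $U+H$ and $V+H$. Then
\begin{equation}
\label{close}
|A'\setminus A|+|B'\setminus B|<t<d.
\end{equation}
The number $k'=|A'|+|B'|-|G|$ is a multiple of $h$, and $k'<k+t\le4d/3$. Theorem
\ref{kneser} gives
$$
2d<|E+H|\le k'+h.
$$
This rules out $k'<0$. It also rules out $k'\ge2h$, which would give
$k'+h\le3k'/2<2d$. Two cases remain.
\smallskip

\noindent\underline{Case 1}: $k'=0$. Then $E$ lies in one coset of $H$. Choose
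$a\in A$ and $b\in B$ with $a+b\in E$. Since $a+b\notin(U+H)+(V+H)$, we have
$a\in A'$ or $b\in B'$. If $b\in B'$, then $E-a\subset b+H\subset B'$, and
\eqref{close} gives $|(E-a)\cap B|>d$. If $a\in A'$, we find likewise that
$|(E-b)\cap A|>d$. Both contradict Lemma \ref{basic} (iii).
\smallskip

\noindent\underline{Case 2}: $k'=h$. Then $h>d$ and $E$ meets at most two cosets
of $H$, so some coset $z+H$ contains more than $d$ elements of $E$. As $k'>0$,
we may write $z=x+y$ with $x\in A'$ and $y\in B'$. Choose
$w\in(x-y+H)\setminus S$. The pairs $(a,a-w)$ with $a\in x+H$ lie in
$A'\times B'$, and their sums run through $z+H$ because $h$ is odd. More than
$d$ of them have their sum in $E$. By \eqref{close}, one of these lies in
$A\times B$. Since $w\notin S$, its sum belongs to $A\wedge^S B$, a
contradiction.
\end{proof}

\end{document}
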